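\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\rSYT}{\mathsf{rSYT}}
\newcommand{\hrSYT}{\mathsf{hrSYT}}
\newcommand{\asc}{\mathsf{asc}}
\newcommand{\ub}{\mathsf{up}}
\newcommand{\db}{\mathsf{down}}

\title{Braid Moves in Commutation Classes via Peaks and Valleys}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of A.~Schilling, N.~Thi\'ery, G.~White, and N.~Williams that a word in the commutation class of $(s_1\cdots s_{n-1})\cdots(s_1s_2)(s_1)$ admits one braid move on average, and of its generalization to right-justified tableaux. Each word in question has one more peak than it has valleys, and Knuth moves match the valleys with the peaks that are not braids. The same count handles half-right-justified and skew shapes, and a variant of it proves homomesy under the even and odd promotion operators.
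\end{abstract}

\maketitle

\section{Introduction}

\subsection{Reduced Words and Braid Moves}
Let $n\ge3$, and let $s_i=(i,i+1)\in\mathfrak S_n$. A \defn{reduced word} for a permutation is the sequence of indices in a shortest expression for it as a product of the $s_i$. Two operations preserve the set of reduced words for a permutation. A \defn{commutation} exchanges adjacent letters that differ by at least two. A \defn{braid move} replaces a factor $a\,(a+1)\,a$ by $(a+1)\,a\,(a+1)$, or the reverse. All expectations below refer to the uniform distribution.

\begin{theorem}[V.~Reiner~\cite{Reiner}]\label{thm:reiner}
A reduced word for the longest element of $\mathfrak S_n$ admits one braid move on average.
\end{theorem}

B.~Tenner~\cite{Tenner} computed the corresponding averages in type $B$.

\subsection{Commutation Classes and Braid Hooks}
The \defn{commutation class} of a word consists of all words obtainable from it by commutations. A.~Schilling, N.~Thi\'ery, G.~White, and N.~Williams discovered that V.~Reiner's average persists on the class of the reduced word
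\[
 \w_0:=(1,2,\ldots,n-1)(1,2,\ldots,n-2)\cdots(1,2)(1).
\]

\begin{theorem}[{\cite[Theorem~1.2]{STWW}}]\label{thm:words}
A word in the commutation class of $\w_0$ admits one braid move on average.
\end{theorem}

Their main theorem is a generalization to tableaux. For a partition $\lambda$, draw rows of lengths $\lambda_1,\lambda_2,\ldots$ from top to bottom, with their right ends aligned. Let $\rSYT(\lambda)$ be the set of standard tableaux of this \defn{right-justified} shape. An entry $k$ is a \defn{braid hook} if $k-1,k,k+1$ occupy adjacent cells as on the left below, and a \defn{reflected hook} if they do so as on the right:
\begin{equation}\label{eq:hooks}
 \begin{array}{cc} k-1&k\\ &k+1\end{array}
 \qquad\qquad
 \begin{array}{cc} k-1&\\ k&k+1\end{array}
\end{equation}
In both cases the fourth cell of the square lies outside the shape, because its entry would also have to be $k$.

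\begin{theorem}[{\cite[Theorems~3.2 and~5.2]{STWW}}]\label{thm:main}
Let $\lambda$ be a partition with $\ell\ge2$ nonzero parts. The average number of braid hooks over $\rSYT(\lambda)$ is at most one. It equals one if and only if $\lambda_1>\lambda_2$ and $\lambda_\ell=1$.
\end{theorem}

The earlier proofs known to us are the two in~\cite{STWW}. The first composes partial promotion operators and inverts the result by studying the crossings of two jeu-de-taquin paths. The second follows a moving window along a dihedral orbit, and controls it by a case analysis of four-letter factors.

Our proof iterates no operator and follows no path. We count peaks minus valleys in two ways: word by word, and by cancelling pairs that differ by a single commutation. Section~\ref{sec:words} carries out this count and proves Theorem~\ref{thm:words} without tableaux. Section~\ref{sec:right} proves Theorem~\ref{thm:main}. No result from the literature is needed.

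The commutations we use are D.~Knuth's relations~\cite{Knuth}. On reduced words they are among the Coxeter--Knuth relations of P.~Edelman and C.~Greene~\cite{EG}, and on ordinary tableaux they are M.~Haiman's elementary dual equivalences~\cite{Haiman}. It is well known that they exchange peaks and valleys; this is built into S.~Assaf's dual equivalence graphs~\cite{Assaf}. Our contribution is to observe that this fact counts the braid moves leaving a commutation class.

\subsection{Half-Right-Justified Shapes}
Suppose that $\lambda_1>\cdots>\lambda_\ell>0$, and now let each row end one column to the left of the row above it. Write $\hrSYT(\lambda)$ for the set of standard tableaux of this \defn{half-right-justified} shape. Shifted trapezoids are examples.

\begin{theorem}[{\cite[Theorem~4.2]{STWW}}]\label{thm:half}
The average number of braid hooks over $\hrSYT(\lambda)$ is at most $1/2$, with equality when $\lambda_1\ge\lambda_2+2$ and $\lambda_\ell=1$.
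\end{theorem}

The original proof glues a tableau to a reflection of its evacuation. In Section~\ref{sec:half} we only have to exchange the two largest entries. That section also treats skew shapes.

\subsection{Homomesy}
In the terminology of J.~Propp and T.~Roby~\cite{PR}, a statistic is \defn{homomesic} under a group action if it has the same average on every orbit. Let $\tau_k$ exchange the entries $k$ and $k+1$ of a standard tableau when the result is standard, and do nothing otherwise. The \defn{odd} and \defn{even promotion operators} are $\tau_o=\tau_1\tau_3\cdots$ and $\tau_e=\tau_2\tau_4\cdots$.

\begin{theorem}[{\cite[Section~5.1]{STWW}}]\label{thm:homomesy}
If $\ell\ge2$, $\lambda_1>\lambda_2$, and $\lambda_\ell=1$, then the number of braid hooks has average one on every $\langle\tau_o,\tau_e\rangle$-orbit in $\rSYT(\lambda)$.
\end{theorem}

Section~\ref{sec:homomesy} proves this refinement, along with its analogues for half-right-justified and skew shapes.

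\section{Reduced words, peaks, and valleys}\label{sec:words}

In this section we prove the identity on which the paper rests. Let $\w=w_1\cdots w_N$ be a word with integer letters. A position $1<k<N$ is a \defn{peak} if $w_{k-1}<w_k>w_{k+1}$, and a \defn{valley} if $w_{k-1}>w_k<w_{k+1}$. It is an \defn{up braid} if $w_{k-1}w_kw_{k+1}$ has the form $a\,(a+1)\,a$, and a \defn{down braid} if it has the form $(a+1)\,a\,(a+1)$. Let $\ub(\w)$ and $\db(\w)$ count the up and down braids. Put $\asc_k(\w)=[w_k<w_{k+1}]$, where $[P]$ is $1$ if $P$ holds and $0$ otherwise.

\begin{definition}
A \defn{commutation family} is a nonempty finite set of words of a common length $N\ge2$ that is closed under commutations, and in which no word has two equal adjacent letters.
\end{definition}

The commutation class of any reduced word of length at least two is such a family.

\begin{proposition}\label{prop:count}
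For every commutation family $W$,
\begin{equation}\label{eq:count}
 \sum_{\w\in W}\bigl(\ub(\w)-\db(\w)\bigr)
 =\sum_{\w\in W}\bigl(\asc_1(\w)-\asc_{N-1}(\w)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
We show that both sides equal the total number of peaks minus the total number of valleys. The difference $\asc_{k-1}(\w)-\asc_k(\w)$ is $1$ at a peak, $-1$ at a valley, and $0$ elsewhere. Summing over $k$ and $\w$ gives the right side.

The peaks and valleys involving three distinct letters $a<b<c$ cancel in pairs, by the Knuth moves
\begin{equation}\label{eq:knuth}
 \cdots acb\cdots\;\longleftrightarrow\;\cdots cab\cdots,
 \qquad
 \cdots bca\cdots\;\longleftrightarrow\;\cdots bac\cdots.
\end{equation}
These moves preserve $W$ because $c-a\ge2$. Every remaining peak or valley has the form $xyx$. Here $|x-y|=1$, since otherwise a commutation would produce $xxy$. So the remaining peaks are the up braids and the remaining valleys are the down braids, which gives the left side.
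\end{proof}

\begin{example}
For $n=4$, the class of $\w_0$ has two words. Their peaks and valleys are as follows.
\[
\begin{array}{c|cccc}
 &k=2&k=3&k=4&k=5\\\hline
123121& &\text{peak }231&\text{valley }312&\text{peak }121\\
121321&\text{peak }121&\text{valley }213&\text{peak }132&
\end{array}
\]
The entries in each middle column cancel, leaving two braids for two words.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:words}]
For $1\le a<n$, the letters $a$ and $a+1$ form the alternating subword $(a,a+1)^{n-a-1}a$ of $\w_0$, and commutations do not change this subword. Hence in every word of the class, each letter $a+1$ has an $a$ somewhere on either side. The word therefore begins and ends with $1$, so $\asc_1=1$ and $\asc_{N-1}=0$. Also, any two copies of a letter have a larger letter between them, so there are no down braids. By~\eqref{eq:count}, the total number of braids equals the number of words.
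\end{proof}

\section{Right-justified tableaux}\label{sec:right}

To apply Proposition~\ref{prop:count} to tableaux, we record the diagonal on which each entry lies. This is the usual correspondence between linear extensions of X.~Viennot's heaps and words~\cite{Viennot,Stembridge}, used also in~\cite[Section~2]{STWW}. We check what we need directly.

A \defn{shape} is a finite set of cells $(i,j)$ in matrix coordinates. A \defn{standard tableau} fills its $N$ cells with $1,\ldots,N$, increasing along rows and down columns. The \defn{content} of $(i,j)$ is $j-i+1$. The \defn{content word} of a tableau $t$ is $\w(t)=w_1\cdots w_N$, where $w_k$ is the content of the cell containing $k$. On words, let $\tau_k$ exchange $w_k$ and $w_{k+1}$ if they differ by at least two, and do nothing otherwise. Operators act on the right.

\begin{example}
The two tableaux in $\rSYT(4,2,1)$ are
\[
\begin{array}{cccc}1&2&3&4\\&&\mathbf5&\mathbf6\\&&&\mathbf7\end{array}
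\qquad\text{and}\qquad
\begin{array}{cccc}1&\mathbf2&\mathbf3&5\\&&\mathbf4&6\\&&&7\end{array}
\]
Their content words are $1234\mathbf{232}$ and $1\mathbf{232}432$. The braid hooks and up braids are in bold.
\end{example}

A \defn{path} moves through cells of the shape by unit steps east and south. Call a shape \defn{directed} if there is a path from $u$ to $v$ whenever the cell $v$ is weakly southeast of the cell $u$. Call it \defn{nested} if its rows are intervals and every cell outside the top row has a cell immediately above it. Right-justified and half-right-justified shapes are nested. Nested shapes are directed: follow the row of $u$, then the column of $v$. They admit no reflected hooks, since the fourth cell in~\eqref{eq:hooks} would be present.

\begin{lemma}\label{lem:content}
On the standard tableaux of a directed shape with $N\ge2$ cells, the map $t\mapsto\w(t)$ is injective and commutes with each $\tau_k$. Its image is a commutation family. Braid hooks correspond to up braids, and reflected hooks to down braids.
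\end{lemma}

\begin{proof}
If one cell is strictly north and strictly east of another, their contents differ by at least two. So any two cells whose contents differ by at most one are joined by a path, along which the entries increase. In particular, entries increase along diagonals, and $\w(t)$ determines $t$.

If $|w_k-w_{k+1}|\le1$, then the path from $k$ to $k+1$ has a single step. Thus $w_k\ne w_{k+1}$, and $\tau_k$ fixes both $t$ and $\w(t)$. If $|w_k-w_{k+1}|\ge2$, then the two cells share no edge, and $\tau_k$ performs the exchange in both $t$ and $\w(t)$. Hence the image is a commutation family.

Finally, if $w_{k-1}=w_{k+1}$, then the path from $k-1$ to $k+1$ has at most two steps, with as many east as south. It is therefore one of the hooks in~\eqref{eq:hooks}. Conversely, these hooks give an up braid and a down braid, respectively.
\end{proof}

For a nested shape with $N\ge2$ cells, dividing~\eqref{eq:count} by the number of tableaux now gives
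\begin{equation}\label{eq:expect}
 \mathbb E(\text{number of braid hooks})
 =\mathbb P(w_1<w_2)-\mathbb P(w_{N-1}<w_N).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The right side of~\eqref{eq:expect} is at most one. In every tableau, $1$ begins the top row and $N$ ends the bottom row. If $\lambda_1>\lambda_2$, then $2$ must be immediately right of $1$. If $\lambda_\ell=1$, then $N-1$ must be immediately above $N$. When both conditions hold, the right side is thus $1-0$.

If $\lambda_1=\lambda_2$, filling the shape column by column gives a tableau with $w_1>w_2$. If $\lambda_\ell>1$, filling it row by row gives one with $w_{N-1}<w_N$. In either case the right side is less than one.
\end{proof}

\begin{remark}
The count also yields a bijection from marked braids to words, in Theorem~\ref{thm:words} and in the equality case of Theorem~\ref{thm:main}. Given a word with a marked peak other than its last, move the mark right to the next valley, and apply~\eqref{eq:knuth} to turn that valley into a peak. This step is a bijection from marked peaks that are not last to marked peaks that are not braids. Since the mark moves right, the marked peaks split into chains, each running from a braid to the last peak of some word. Send the braid to that word.
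\end{remark}

\section{Half-right-justified and skew tableaux}\label{sec:half}

For other shapes it is again enough to locate the two smallest and the two largest entries.

\subsection{Half-Right-Justified Case}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
We may assume $N\ge2$. The entry $N$ ends a row. The cell above it, if there is one, has a right neighbor and so cannot contain $N-1$. This leaves two possibilities. Either $N-1$ is immediately left of $N$, so that $w_{N-1}<w_N$, or the two cells share no edge. The involution $\tau_{N-1}$ pairs off the tableaux of the second kind, exchanging $w_{N-1}$ and $w_N$. Hence $\mathbb P(w_{N-1}<w_N)\ge1/2$, and~\eqref{eq:expect} gives the upper bound.

If $\lambda_\ell=1$, then the next-to-last cell of any row has a cell below it. This excludes the first possibility, so $\mathbb P(w_{N-1}<w_N)=1/2$. If also $\lambda_1\ge\lambda_2+2$, then there is no cell below $1$, so $2$ is immediately right of $1$. The right side of~\eqref{eq:expect} is then $1-1/2$.
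\end{proof}

\subsection{Skew Case}
For partitions $\mu\subset\lambda$, the \defn{skew right-justified} shape $\lambda/\mu$ is obtained by deleting the last $\mu_i$ cells of row $i$ of the right-justified shape $\lambda$. It is \defn{connected} if any two consecutive rows among its $\ell$ rows share a column. We recover the expectation found in~\cite[Section~4.2]{STWW}.

\begin{proposition}\label{prop:skew}
Let $\lambda/\mu$ be connected, with $\ell\ge2$, $\lambda_1>\lambda_2$, and $\lambda_\ell=1$. Over the standard tableaux of this shape, the number of braid hooks minus the number of reflected hooks has average one.
\end{proposition}

\begin{proof}
Row $i$ is an interval $[p_i,q_i]$, where $p_i\le p_{i+1}\le q_i\le q_{i+1}$. To travel from $(i,j)$ toward a cell $(i',j')$ with $i'>i$ and $j'\ge j$, step south if possible. Otherwise $j<p_{i+1}\le\min(q_i,j')$, and we may step east. So the shape is directed.

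Every cell lies weakly southeast of the first cell of the top row and weakly northwest of the only cell of the bottom row. These two cells therefore contain $1$ and $N$. As before, $2$ is immediately right of $1$, and $N-1$ is immediately above $N$. Now apply Lemma~\ref{lem:content} and Proposition~\ref{prop:count}.
\end{proof}

\section{Homomesy}\label{sec:homomesy}

A Knuth move need not preserve $\langle\tau_o,\tau_e\rangle$-orbits. Nevertheless, our identity holds on each orbit.

\begin{theorem}\label{thm:orbit}
Equation~\eqref{eq:count} remains true when both sums are restricted to a single $\langle\tau_o,\tau_e\rangle$-orbit $O$ in a commutation family.
\end{theorem}

For the proof we adjust the difference $\asc_{k-1}-\asc_k$ so that it vanishes away from braids. The idea of comparing $w_{k-1}$ with $w_{k+1}$ along an orbit comes from~\cite[Section~5.1]{STWW}. The next lemma replaces the case analysis there.

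\begin{lemma}\label{lem:local}
For $\w$ in a commutation family and $1<k<N$, the difference
\[
 \asc_{k-1}(\w.\tau_k)-\asc_k(\w.\tau_{k-1})
\]
is $1$ if $k$ is an up braid of $\w$, is $-1$ if $k$ is a down braid, and is $0$ otherwise.
\end{lemma}

\begin{proof}
Write $xyz=w_{k-1}w_kw_{k+1}$. If $x=z$, then $k$ is a braid, both operators fix $\w$, and the difference is $[x<y]-[y<x]$.

If $x\ne z$, then both terms equal $[x<z]$. Indeed, either $\tau_k$ moves $z$ next to $x$, or $y$ and $z$ are consecutive integers different from $x$, in which case $[x<y]=[x<z]$. The second term is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
Let $\tau_0$ and $\tau_N$ be the identity. Fix $1\le k<N$, and let $g$ be $\tau_e$ if $k$ is odd and $\tau_o$ if $k$ is even. The factors of $g$ are commuting involutions, and only $\tau_{k-1}$ and $\tau_{k+1}$ touch positions $k$ and $k+1$. So $\w.g\tau_{k+1}$ and $\w.\tau_{k-1}$ agree in these positions. Since $g$ permutes $O$,
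\[
 E_k:=\sum_{\w\in O}\asc_k(\w.\tau_{k-1})=\sum_{\w\in O}\asc_k(\w.\tau_{k+1}).
\]
Summing Lemma~\ref{lem:local} over $\w$ and $k$ gives
\[
 \sum_{\w\in O}\bigl(\ub(\w)-\db(\w)\bigr)
 =\sum_{k=2}^{N-1}(E_{k-1}-E_k)=E_1-E_{N-1}.
\]
As $\tau_0$ and $\tau_N$ are trivial, $E_1=\sum_{\w\in O}\asc_1(\w)$ and $E_{N-1}=\sum_{\w\in O}\asc_{N-1}(\w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homomesy}]
Lemma~\ref{lem:content} identifies orbits of tableaux with orbits of content words. By Section~\ref{sec:right}, each of these words has $\asc_1=1$, $\asc_{N-1}=0$, and no down braid. Apply Theorem~\ref{thm:orbit}.
\end{proof}

\begin{remark}
In the same way, the averages in Theorem~\ref{thm:words} and Proposition~\ref{prop:skew} are one on every orbit. The equality case of Theorem~\ref{thm:half} is also a homomesy. There $\asc_1=1$, and whichever of $\tau_o,\tau_e$ contains $\tau_{N-1}$ exchanges the last two letters of every content word. So $\asc_{N-1}$, and hence the number of braid hooks, has average $1/2$ on every orbit.
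\end{remark}

\begin{remark}
The method does not reprove Theorem~\ref{thm:reiner}. The full set of reduced words for the longest element contains braids of both kinds, and~\eqref{eq:count} computes the difference of their numbers rather than the sum.
\end{remark}

\begin{thebibliography}{STWW17}

\bibitem[Ass15]{Assaf}
S.~Assaf, \emph{Dual equivalence graphs I: A new paradigm for Schur positivity}, Forum Math. Sigma \textbf{3} (2015), e12.

\bibitem[EG87]{EG}
P.~Edelman and C.~Greene, \emph{Balanced tableaux}, Adv. Math. \textbf{63} (1987), 42--99.

\bibitem[Hai92]{Haiman}
M.~Haiman, \emph{Dual equivalence with applications, including a conjecture of Proctor}, Discrete Math. \textbf{99} (1992), 79--113.

\bibitem[Knu70]{Knuth}
D.~Knuth, \emph{Permutations, matrices, and generalized Young tableaux}, Pacific J. Math. \textbf{34} (1970), 709--727.

\bibitem[PR15]{PR}
J.~Propp and T.~Roby, \emph{Homomesy in products of two chains}, Electron. J. Combin. \textbf{22} (2015), no.~3, Paper 3.4.

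\bibitem[Rei05]{Reiner}
V.~Reiner, \emph{Note on the expected number of Yang--Baxter moves applicable to reduced decompositions}, European J. Combin. \textbf{26} (2005), 1019--1021.

\bibitem[STWW17]{STWW}
A.~Schilling, N.~Thi\'ery, G.~White, and N.~Williams, \emph{Braid moves in commutation classes of the symmetric group}, European J. Combin. \textbf{62} (2017), 15--34; arXiv:1507.00656.

\bibitem[Ste96]{Stembridge}
J.~Stembridge, \emph{On the fully commutative elements of Coxeter groups}, J. Algebraic Combin. \textbf{5} (1996), 353--385.

\bibitem[Ten07]{Tenner}
B.~Tenner, \emph{On expected factors in reduced decompositions in type $B$}, European J. Combin. \textbf{28} (2007), 1144--1151.

\bibitem[Vie86]{Viennot}
X.~Viennot, \emph{Heaps of pieces, I: Basic definitions and combinatorial lemmas}, Combinatoire \'enum\'erative, Lecture Notes in Math. \textbf{1234}, Springer, 1986, 321--350.

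\end{thebibliography}

\end{document}
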